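\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of gradient estimates for singular quasilinear equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global weighted Lorentz estimates for the gradient of renormalized solutions to
$$-\operatorname{div}(A(x,\nabla u))=\mu$$
in Reifenberg flat domains, where $A$ has $p$-growth and $\mu$ is a bounded Radon measure. It rests on an elementary comparison lemma that covers all $1<p<2$, in the interior and at the boundary at once.
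\end{abstract}

\section{Introduction and main results}

This note deals with the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\operatorname{div}(A(x,\nabla u))=\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded open set $\Omega\subset\mathbb R^n$, $n\ge2$. The datum belongs to the space $\mathfrak M_b(\Omega)$ of bounded Radon measures and is extended by zero outside $\Omega$. The Carath\'eodory field $A:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ is differentiable in $\xi\ne0$ and obeys
\begin{equation}\label{str}
|A(x,\xi)|+|\xi||D_\xi A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad
\langle D_\xi A(x,\xi)\xi',\xi'\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\xi'|^2
\end{equation}
for a.e.\ $x$, all $\xi\neq0$ and all $\xi'$. Throughout, $1<p<2$. The aim is to control $\nabla u$ by the fractional maximal function $\mathbf M_1[\mu]$, where
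$$\mathbf M_\alpha[\mu](x)=\sup_{\rho>0}\frac{|\mu|(B_\rho(x))}{\rho^{n-\alpha}}.$$

For $p>2-\frac1n$, the global weighted estimate is due to Phuc \cite{Ph}, who used the comparison estimates of Mingione \cite{Mi1} and Duzaar and Mingione \cite{DM}. Q.-H. Nguyen \cite{Ng} treated $1<p\le2-\frac1n$ by two comparison lemmas. When $p\le\frac{3n-2}{2n-1}$ he required $\mu\in L^\sigma$ and used a larger maximal function. After \cite{NP1,NP2}, Nguyen and Phuc \cite{NP3} removed these restrictions, and theirs is the closest earlier work. They first bound the comparison error by a mixed norm of $\nabla u$. They then control that norm by means of a mixed norm Sobolev embedding and reverse H\"older inequalities for $u$ and $\nabla u$. Their estimate remains a basic tool; see for instance \cite{DKM}.

Theorem \ref{main} below is therefore known, and our contribution is its proof. All the comparison arguments just mentioned are replaced by Lemma \ref{comp}, which needs two test functions and the usual Sobolev inequalities. The only regularity theory that we quote concerns the equation with $\mu=0$, and it is used in \cite{Ph,Ng,NP1} as well.

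We now fix the hypotheses. The set $\Omega$ is called $(\delta,R_0)$-Reifenberg flat if each $x\in\partial\Omega$ and $r\in(0,R_0]$ admit orthonormal coordinates $y$, centered at $x$, in which
$$B_r(0)\cap\{y_n>\delta r\}\subset B_r(0)\cap\Omega\subset B_r(0)\cap\{y_n>-\delta r\}.$$
The oscillation of $A$ in $x$ is measured by
$$[A]_{R_0}=\sup_B\fint_B\sup_{\xi\ne0}\frac{|A(x,\xi)-\fint_BA(y,\xi)\,dy|}{|\xi|^{p-1}}\,dx,$$
where $B$ runs over the balls of radius at most $R_0$.

A weight $\omega$ belongs to $\mathbf A_\infty$, with constants $[\omega]_{\mathbf A_\infty}=(c_0,\nu)$, if
$$\omega(E)\le c_0\left(|E|/|B|\right)^\nu\omega(B)$$
for all balls $B$ and all measurable $E\subset B$. Such a weight is doubling, with a constant determined by $n,c_0,\nu$. For $0<q<\infty$ and $0<s\le\infty$, the weighted Lorentz quasinorm is
$$\|g\|_{L^{q,s}_\omega(\Omega)}=q^{1/s}\left\|t\,\omega(\{x\in\Omega:|g(x)|>t\})^{1/q}\right\|_{L^s((0,\infty),\,dt/t)}.$$

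\begin{theorem}\label{main}
Let $1<p<2$, $\omega\in\mathbf A_\infty$, $0<q<\infty$ and $0<s\le\infty$. There is $\delta=\delta(n,p,\Lambda,q,s,[\omega]_{\mathbf A_\infty})\in(0,1)$ with the following property. If $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$ for some $R_0>0$, then every renormalized solution of \eqref{eq} with $\mu\in\mathfrak M_b(\Omega)$ satisfies
\begin{equation}\label{est}
\|\nabla u\|_{L^{q,s}_\omega(\Omega)}\le C\big\|\mathbf M_1[\mu]^{\frac1{p-1}}\big\|_{L^{q,s}_\omega(\Omega)},
\end{equation}
where $C=C(n,p,\Lambda,q,s,[\omega]_{\mathbf A_\infty},\operatorname{diam}(\Omega)/R_0)$.
\end{theorem}

This contains \cite[Theorem 1.1]{Ng}. For $\frac{3n-2}{2n-1}<p\le2-\frac1n$ the two statements agree. For smaller $p$, the estimate in \cite{Ng} has $\mathbf M_\sigma[|\mu|^\sigma]^{1/\sigma}$ in place of $\mathbf M_1[\mu]$, with $\sigma>\frac{n}{p(2n-1)-2(n-1)}\ge1$. It follows from \eqref{est} because, by H\"older's inequality,
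$$\mathbf M_1[\mu]\le|B_1|^{1-1/\sigma}\,\mathbf M_\sigma[|\mu|^\sigma]^{1/\sigma}.$$

It remains to recall the notion of solution from \cite{DMOP}. Put $T_k(t)=\max\{-k,\min\{t,k\}\}$. Write $\mu=\mu_0+\mu_s$, where $\mu_0$ is diffuse, that is, it does not charge sets of zero $p$-capacity, and $\mu_s$ is concentrated on such a set. If all the truncations $T_k(u)$ are Sobolev functions, $\nabla u$ is defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$.

\begin{definition}\label{ren}
A measurable, a.e.\ finite function $u$ is a renormalized solution of \eqref{eq} if the following conditions hold.
\begin{enumerate}
\item $T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$, and $|\nabla u|^{p-1}\in L^r(\Omega)$ for all $r<\frac n{n-1}$.
\item There are nonnegative diffuse measures $\gamma_k^\pm\in\mathfrak M_b(\Omega)$, concentrated on $\{u=\pm k\}$ and converging narrowly to $\mu_s^\pm$, such that
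$$\int_\Omega\langle A(x,\nabla T_k(u)),\nabla\varphi\rangle\,dx=\int_\Omega\varphi\,d\mu_k,\qquad\mu_k:=\chi_{\{|u|<k\}}\mu_0+\gamma_k^+-\gamma_k^-,$$
for all $\varphi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$.
\end{enumerate}
\end{definition}

Thus $T_k(u)$ is a finite energy solution with datum $\mu_k$, and $|\nabla T_k(u)|$ increases to $|\nabla u|$. Moreover $|\mu_k|\le|\mu_0|+\gamma_k^++\gamma_k^-$, and the right side converges narrowly to $|\mu|$. Hence
\begin{equation}\label{mass}
\limsup_{k\to\infty}|\mu_k|(S)\le|\mu|(S)\qquad\text{for every closed }S\subset\mathbb R^n.
\end{equation}

\section{Interior and boundary comparison estimates}

Functions on $\Omega$ are extended by zero, $tB$ denotes the concentric dilate of a ball $B$, and $p^*=\frac{np}{n-p}$. In this section $C$ depends only on $n,p,\Lambda$.

Since $p<2$, integrating \eqref{str} along a segment gives
\begin{equation}\label{mono}
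\langle A(x,\xi)-A(x,\xi'),\xi-\xi'\rangle\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{equation}
In particular $\langle A(x,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p$. If $u\in W_0^{1,p}(\Omega)$ solves \eqref{eq} in the sense of distributions and $U\subset\Omega$ is open, then
\begin{equation}\label{test}
\int_U\langle A(x,\nabla u),\nabla\varphi\rangle\,dx\le\|\varphi\|_{L^\infty}|\mu|(U)\qquad\text{for all }\varphi\in W^{1,p}_0(U)\cap L^\infty(U).
\end{equation}
Indeed, $\varphi$ is a $W^{1,p}$-limit of functions in $C_c^\infty(U)$ with the same bound.

We start with the known facts about the homogeneous equation.

\begin{lemma}\label{hom}
For each $\tau\in(0,1)$ there is $\delta_0=\delta_0(n,p,\Lambda,\tau)\in(0,\frac12)$ such that the following holds when $\Omega$ is $(\delta_0,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta_0$. Let $B=B_r(x_0)$, with $200r<R_0$ and either $200B\Subset\Omega$ or $x_0\in\partial\Omega$. If $w\in W^{1,p}_0(\Omega)$ solves $\operatorname{div}(A(x,\nabla w))=0$ in $\Omega\cap200B$, then
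\begin{equation}\label{rh}
\Big(\fint_B|\nabla w|^p\Big)^{\frac1p}\le C\Big(\fint_{200B}|\nabla w|^{p-1}\Big)^{\frac1{p-1}},
\end{equation}
and there is $V\in W^{1,\infty}(B)$ with
\begin{equation}\label{lip}
\|\nabla V\|_{L^\infty(B)}+\frac1\tau\fint_B|\nabla w-\nabla V|\le C\Big(\fint_{200B}|\nabla w|^p\Big)^{\frac1p}.
\end{equation}
\end{lemma}

Both estimates can be found in \cite[Section 2]{Ph}. For statements covering every $p>1$, see \cite[Theorems 2.1 and 2.4]{AP} with \cite[Remark 6.12]{Giu} for \eqref{rh}, and \cite[Corollaries 2.3 and 2.7]{AP}, with datum vanishing on $200B$, for \eqref{lip}. These papers measure the oscillation of $A$ by a higher power of the integrand in $[A]_{R_0}$. This makes no difference, as that integrand is at most $2\Lambda$.

Let $B=B_r(x_0)$ be any ball centered in $\Omega$. If $200^2B\Subset\Omega$, apply \eqref{lip} on $B$ and \eqref{rh} on $200B$. Otherwise do the same with a ball of radius $(200^2+1)r$ that is centered on $\partial\Omega$ and contains $B$. We obtain an absolute constant $K\geq1$ such that, whenever $Kr\le R_0$ and $w\in W_0^{1,p}(\Omega)$ solves the homogeneous equation in $\Omega\cap KB$, there is $V\in W^{1,\infty}(B)$ with
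\begin{equation}\label{approx}
\|\nabla V\|_{L^\infty(B)}+\frac1\tau\fint_B|\nabla w-\nabla V|\le C\Big(\fint_{KB}|\nabla w|^{p-1}\Big)^{\frac1{p-1}}.
\end{equation}

The next lemma is the level set argument of B\'enilan et al.\ \cite{B}, written for two unrelated functions.

\begin{lemma}\label{level}
Let $0<|E|<\infty$ and $L>0$. Suppose that $\phi,\Phi\ge0$ are measurable on $E$ and
$$\|T_k(\phi)\|^p_{L^{p^*}(E)}+\int_{E\cap\{\phi<k\}}\Phi^p\le Lk\qquad\text{for all }k>0.$$
Then $\int_E\Phi^{p-1}\le2nL|E|^{1/n}$.
\end{lemma}

\begin{proof}
For $t,k>0$, Chebyshev's inequality gives
$$|\{\Phi>t\}|\le|\{\phi\ge k\}|+|\{\phi<k,\ \Phi>t\}|\le(Lk^{1-p})^{\frac n{n-p}}+Lkt^{-p}.$$
With $k=(Lt^{n-p})^{\frac1{n-1}}$ both terms equal $(Lt^{1-p})^{\frac n{n-1}}$. Therefore
$$\int_E\Phi^{p-1}\le\int_0^\infty\min\big\{|E|,\,2(L/t)^{\frac n{n-1}}\big\}\,dt\le2nL|E|^{1/n},$$
as one sees by splitting the integral at $t=L|E|^{\frac1n-1}$.
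\end{proof}

A first consequence is the classical bound
\begin{equation}\label{glob}
\int_\Omega|\nabla u|^{p-1}\le C\operatorname{diam}(\Omega)\,|\mu|(\Omega)
\end{equation}
for renormalized solutions. Indeed, test the equation of $T_j(u)$ with $T_k(u)$ and let $j\to\infty$. By \eqref{mass}, $\int_\Omega|\nabla T_k(u)|^p\le\Lambda k|\mu|(\Omega)$. By Sobolev's inequality, the lemma then applies with $\phi=|u|$ and $\Phi=|\nabla u|$.

We come to the main step. For $p<2$, monotonicity controls $\nabla(u-w)$ only where $\nabla u$ is not too large, and this is the source of the restrictions on $p$ in \cite{DM,Ng}. But $\nabla u$ has finite energy wherever $u$ is bounded. We therefore apply Lemma \ref{level} to the \emph{maximum} of $|u-c|$ and a multiple of $|u-w|$, which truncates both functions together. Simultaneous truncations are familiar from proofs of a.e.\ convergence of gradients \cite{BM,B}, and a local energy estimate akin to \eqref{e1} appears in \cite[Lemma 2.1]{NP3}.

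\begin{lemma}\label{comp}
Let $u\in W^{1,p}_0(\Omega)$ be a distributional solution of \eqref{eq}, and let $B$ be a ball of radius $r$ that meets $\Omega$. Let $w\in u+W_0^{1,p}(\Omega\cap B)$ solve $\operatorname{div}(A(x,\nabla w))=0$ in $\Omega\cap B$. If $\lambda>0$, $0<\eta\le1$ and
$$\fint_{2B}|\nabla u|^{p-1}\le\lambda,\qquad|\mu|(2B)\le\eta\lambda r^{n-1},$$
then
$$\fint_B|\nabla u-\nabla w|^{p-1}\le C\eta^{p-1}\lambda.$$
\end{lemma}

\begin{proof}
Set $L=\lambda r^{n-1}$ and $z=(u-w)/\eta$, and let $c$ be a median of $u$ on $B$. Fix $k>0$.

Take $\zeta\in C_c^\infty(2B)$ with $\chi_B\le\zeta\le1$ and $|\nabla\zeta|\le2/r$. The function $\zeta\,[T_k(u-c)-T_k(-c)]$ lies in $W^{1,p}_0(\Omega\cap2B)$, and the bracket is bounded by $2k$. Using it in \eqref{test}, we get
\begin{equation}\label{e1}
\int_{B\cap\{|u-c|<k\}}|\nabla u|^p\le Ck\Big(|\mu|(2B)+\frac1r\int_{2B}|\nabla u|^{p-1}\Big)\le CLk.
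\end{equation}
Since $T_k(u-c)$ has median zero on $B$, the Sobolev--Poincar\'e inequality yields
\begin{equation}\label{e2}
\|T_k(u-c)\|^p_{L^{p^*}(B)}\le CLk.
\end{equation}

Next, test the equations of $u$ and $w$ with $T_k(z)$ and subtract. By \eqref{mono} and \eqref{test},
$$\eta\int_{B\cap\{|z|<k\}}(|\nabla u|+|\nabla w|)^{p-2}|\nabla z|^2\le\Lambda k|\mu|(B)\le\eta\Lambda Lk.$$
Where $|\nabla z|>|\nabla u|$, we have $|\nabla u|+|\nabla w|\le2|\nabla u|+\eta|\nabla z|\le3|\nabla z|$. Hence
\begin{equation}\label{e3}
\int_{B\cap\{|z|<k,\ |\nabla z|>|\nabla u|\}}|\nabla z|^p\le3\Lambda Lk.
\end{equation}

Now put
$$\phi=\max\{|u-c|,|z|\},\qquad\Phi=\max\{|\nabla u|,|\nabla z|\}.$$
Then $|\nabla\phi|\le\Phi$ a.e., and adding \eqref{e1} and \eqref{e3} gives
\begin{equation}\label{e4}
\int_B|\nabla T_k(\phi)|^p\le\int_{B\cap\{\phi<k\}}\Phi^p\le CLk.
\end{equation}
The function $\psi=T_k(\phi)-T_k(|u-c|)\in W^{1,p}(B)$ satisfies $0\le\psi\le|z|$, so it belongs to $W^{1,p}_0(B)$. By Sobolev's inequality, \eqref{e1} and \eqref{e4}, we have $\|\psi\|_{L^{p^*}(B)}^p\le CLk$. Together with \eqref{e2}, this shows that
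$$\|T_k(\phi)\|_{L^{p^*}(B)}^p\le CLk.$$
Lemma \ref{level} now gives $\int_B|\nabla z|^{p-1}\le CLr=C\lambda r^n$, which is the assertion.
\end{proof}

The lemma has the usual form of a comparison estimate. If $m=|\mu|(2B)/r^{n-1}>0$, the choice $\lambda=m+\fint_{2B}|\nabla u|^{p-1}$, $\eta=m/\lambda$ gives
$$\Big(\fint_B|\nabla u-\nabla w|^{p-1}\Big)^{\frac1{p-1}}\le Cm^{\frac1{p-1}}+Cm\Big(\fint_{2B}|\nabla u|^{p-1}\Big)^{\frac{2-p}{p-1}}.$$
This is the analogue of the gradient bound in \cite[Theorem 1.2]{NP3}, with the exponent $p-1$ in place of $(p-1)^2/2$.

From now on $u$ is a renormalized solution of \eqref{eq}, and $f=|\nabla u|^{p-1}\chi_\Omega$.

\begin{proposition}\label{local}
There is $N=N(n,p,\Lambda)$, and for each $\varepsilon>0$ there is $\delta_1=\delta_1(n,p,\Lambda,\varepsilon)\in(0,\frac12)$, such that the following holds when $\Omega$ is $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta_1$. If $B=B_r(x_0)$ with $x_0\in\Omega$ and $Kr\le R_0$, and if $\lambda>0$ satisfies
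$$\fint_{2KB}f\le\lambda,\qquad\mathbf M_1[\mu](x_0)\le\delta_1\lambda,$$
then $\fint_B(f-N\lambda)_+\le\varepsilon\lambda$.
\end{proposition}

\begin{proof}
Let $\tau\in(0,1)$ and $\delta_1\le\min\{2^{-n},\delta_0(n,p,\Lambda,\tau)\}$. We have $|\mu|(\overline{2KB})\le\delta_1\lambda(2Kr)^{n-1}$. So by \eqref{mass}, for large $k$, Lemma \ref{comp} applies to $u_k=T_k(u)$ on $KB$ with $\eta=2^n\delta_1$. The corresponding function $w$ satisfies
$$\fint_{KB}|\nabla u_k-\nabla w|^{p-1}\le C\delta_1^{p-1}\lambda,\qquad\text{and hence}\qquad\fint_{KB}|\nabla w|^{p-1}\le C\lambda.$$
By \eqref{approx} and Jensen's inequality, there is $V$ with
$$|\nabla V|^{p-1}\le N\lambda\ \text{ a.e. in }B,\qquad\fint_B|\nabla w-\nabla V|^{p-1}\le C\tau^{p-1}\lambda,$$
where $N=N(n,p,\Lambda)$. As $t\mapsto t^{p-1}$ is subadditive,
$$\fint_B(|\nabla u_k|^{p-1}-N\lambda)_+\le\fint_B|\nabla u_k-\nabla V|^{p-1}\le C(\delta_1^{p-1}+\tau^{p-1})\lambda.$$
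Choose $\tau$, and then $\delta_1$, so that the right side is at most $\varepsilon\lambda$. Then let $k\to\infty$, using monotone convergence.
\end{proof}

\section{Global estimates in Reifenberg flat domains}

The passage to \eqref{est} is a standard good-$\lambda$ argument, in the tradition of \cite{MW,CP,Mi2,Ph}. We give it in full. Let $\mathbf M$ be the centered Hardy--Littlewood maximal operator, and let $D=\operatorname{diam}(\Omega)$.

\begin{theorem}\label{good}
Let $\omega\in\mathbf A_\infty$ have constants $(c_0,\nu)$. Given $\varepsilon>0$, take $N$ and $\delta_1$ from Proposition \ref{local} and set $\Lambda_0=8^n(N+1)$. There is $\delta_2=\delta_2(n,p,\Lambda,\varepsilon,D/R_0)>0$ such that, if $\Omega$ is $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta_1$, then for all $\lambda>0$
$$\omega\big(\{\mathbf Mf>\Lambda_0\lambda,\ \mathbf M_1[\mu]\le\delta_2\lambda\}\cap\Omega\big)\le C\varepsilon^\nu\,\omega\big(\{\mathbf Mf>\lambda\}\cap\Omega\big),$$
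where $C=C(n,c_0,\nu)$.
\end{theorem}

\begin{proof}
Call the set on the left $E$ and the set on the right $F$. Then $F$ is open and contains $E$. We shall use that
\begin{equation}\label{cork}
B_r(x)\cap\Omega\ \text{ contains a ball of radius }r/8\qquad(x\in\Omega,\ 0<r\le R_0).
\end{equation}
This is clear if $B_{r/2}(x)\subset\Omega$. Otherwise it follows from flatness at scale $r/2$ around a point of $\partial\Omega\cap B_{r/2}(x)$, because $\delta_1<\frac12$.

For $x\in E$ let $\rho(x)=\operatorname{dist}(x,\Omega\setminus F)\in(0,\infty]$, and put $r_0=R_0/(6K)$. Suppose that $\rho(x)\ge r_0$. Then $B_{r_0}(x)\cap\Omega\subset F$. By \eqref{cork}, the weak $(1,1)$ inequality for $\mathbf M$ and \eqref{glob},
$$|B_{r_0/8}|\le|F|\le\frac{C'D\,|\mu|(\Omega)}\lambda\le\frac{C'D^n\,\mathbf M_1[\mu](x)}{\lambda}\le C'\delta_2D^n,$$
with $C'=C'(n,p,\Lambda)$. We fix $\delta_2\le\delta_1$ so small that this is impossible. Thus $\rho<r_0$ on $E$. Vitali's lemma provides countably many disjoint balls $B_i=B_{\rho_i}(x_i)$, with $x_i\in E$ and $\rho_i=\rho(x_i)$, such that the balls $5B_i$ cover $E$. Note that $B_i\cap\Omega\subset F$.

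Fix $i$ and choose $y_i\in2B_i$ with $\mathbf Mf(y_i)\le\lambda$. If $y\in5B_i$ and $t\ge\rho_i$, then $B_t(y)\subset B_{8t}(y_i)$, so
\begin{equation}\label{big}
\fint_{B_t(y)}f\le8^n\lambda.
\end{equation}
In particular, Proposition \ref{local} applies to the ball $6B_i$ at the level $8^n\lambda$. It shows that $f_i=(f-8^nN\lambda)_+\chi_{6B_i}$ satisfies
$$\int f_i\le8^n\varepsilon\lambda|6B_i|.$$

If $y\in E\cap5B_i$, the average of $f$ over some ball $B_t(y)$ exceeds $\Lambda_0\lambda$. By \eqref{big} we must have $t<\rho_i$. Hence $B_t(y)\subset6B_i$ and $\mathbf Mf_i(y)>8^n\lambda$. The weak $(1,1)$ inequality gives $|E\cap5B_i|\le C(n)\varepsilon|5B_i|$. Finally, by the $\mathbf A_\infty$ condition, and then by \eqref{cork} and doubling,
$$\omega(E)\le\sum_i\omega(E\cap5B_i)\le C\varepsilon^\nu\sum_i\omega(5B_i)\le C\varepsilon^\nu\sum_i\omega(B_i\cap\Omega)\le C\varepsilon^\nu\omega(F).$$
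\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m>0$ define, on $\Omega$,
$$g_m=\min\big\{(\mathbf Mf)^{\frac1{p-1}},m\big\},\qquad h=\mathbf M_1[\mu]^{\frac1{p-1}}.$$
Put $a=\Lambda_0^{1/(p-1)}>1$ and $b=\delta_2^{1/(p-1)}$. Under the hypotheses of Theorem \ref{good},
$$\omega(\{g_m>at\})\le C\varepsilon^\nu\omega(\{g_m>t\})+\omega(\{h>bt\})\qquad\text{for all }t>0.$$
Indeed, the left side vanishes if $at\ge m$, and otherwise the truncation changes none of these sets. Raise this inequality to the power $1/q$, multiply by $t$, and take the quasinorm in $L^s(dt/t)$. This gives
$$\|g_m\|_{L^{q,s}_\omega(\Omega)}\le C_1a\,\varepsilon^{\nu/q}\|g_m\|_{L^{q,s}_\omega(\Omega)}+C_1ab^{-1}\|h\|_{L^{q,s}_\omega(\Omega)},$$
with $C_1=C_1(n,q,s,c_0,\nu)$.

Choose $\varepsilon$ so that $C_1a\,\varepsilon^{\nu/q}\le\frac12$, and set $\delta=\delta_1(n,p,\Lambda,\varepsilon)$. This number does not depend on $D/R_0$. Since $g_m$ is bounded and $\omega(\Omega)<\infty$, the first term on the right is finite and can be absorbed. Letting $m\to\infty$ and using $f\le\mathbf Mf$ a.e., we obtain \eqref{est}.
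\end{proof}

\end{document}
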